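\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\def \md#1{{\,({\rm mod}\ #1)}}

\title{A short construction of biembeddings of cycle systems\\ from integer Heffter arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $n\equiv 1\md{4}$ and $n>k=4p+3\geq 7$. Under further arithmetic conditions on $n$, Cavenagh, Donovan and Yaz\i c\i\ constructed globally simple integer Heffter arrays $H(n;k)$ with compatible orderings. From these they obtained at least $(n-2)[(p-2)!/e]^2/(nk)$ non-isomorphic orientable biembeddings of $k$-cycle systems of order $v=2nk+1$. We give a short, self-contained proof of their results. The entries of our arrays are arranged so that one chain of inequalities separates the partial sums of every row and every column. The proof needs none of the further conditions on $n$, and it yields $(n!)^p$ non-equivalent arrays and at least $(n!)^p/(2v(v-1))$ non-isomorphic biembeddings.
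\end{abstract}

\section{Introduction}

A {\em $k$-cycle system} of order $v$ is a set of cycles of length $k$ whose edges partition those of $K_v$. Two such systems {\em biembed} in a surface if they are the colour classes of a face $2$-colourable embedding of $K_v$ in that surface. Two embeddings are {\em isomorphic} if some bijection of the vertices takes the faces of one to the faces of the other; it may exchange the colours or reverse the orientation. Biembeddings with $k=3$ already occur in the proof of the Map Colour Theorem \cite{R}. For longer cycles a principal tool is the Heffter array, introduced by Archdeacon \cite{A} in 2015 and surveyed in \cite{PD}.

By a {\em line} of an array we mean a row or a column. The {\em support} of a set of entries is the set of their absolute values. An {\em integer Heffter array} $H(n;k)$ is a partially filled $n\times n$ array of integers in which:
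\begin{itemize}
\item every line has $k$ filled cells;
\item every line has sum $0$; and
\item the support is $\{1,\dots,nk\}$.
\end{itemize}
Two arrays are {\em equivalent} if they are related by some combination of permuting rows, permuting columns, transposing and changing all signs.

A cyclic ordering $(x_1,\dots,x_k)$ of a line is {\em simple} if the partial sums $x_1+\dots+x_j$, $1\leq j\leq k$, are distinct modulo $2nk+1$. As the line has sum $0$, a change of starting point translates the set of partial sums and a reversal negates it, so neither affects simplicity. The {\em natural} orderings run from left to right and from top to bottom, and the array is {\em globally simple} if all of them are simple. Cyclic orderings of all the rows together form a permutation $\omega_r$ of the entries, and those of the columns form a permutation $\omega_c$. The orderings are {\em compatible} if $x\mapsto\omega_c(\omega_r(x))$ is a single cycle of length $nk$.

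\begin{theorem}[\cite{A}]\label{Arch}
An integer Heffter array $H(n;k)$ with simple and compatible orderings gives a face $2$-colourable orientable embedding of $K_{2nk+1}$ whose faces are $k$-cycles. Its vertex set is $\mathbb{Z}_{2nk+1}$, and this group acts sharply vertex-transitively on the embedding by translation.
\end{theorem}

Globally simple integer arrays were constructed in \cite{CMPP} for $k\leq 10$ and in \cite{BCDY} for $k\equiv 0,3\md{4}$. The classes $k\equiv 1,2\md{4}$ were treated recently in \cite{PKY,PY}. Building on \cite{BCDY}, Cavenagh, Donovan and Yaz\i c\i\ obtained the following results, which we quote from the arXiv version of \cite{CDY}. Here $\mathcal{H}(t)$ is the number of derangements of $t$ objects. When $p=1$ the numerical bounds are undefined, and the assertion is one of existence.

\begin{theorem}[\cite{CDY}]\label{old}
Let $n\equiv 1\md{4}$, $p>0$ and $n>k=4p+3$.
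\begin{itemize}
\item[{\rm (i)}] Suppose that $\alpha$, $\alpha-2p-1$ and $n-1-\alpha-2p$ are all coprime to $n$ for some $\alpha$ with $2p+2\leq\alpha\leq n-2-2p$. Then at least $(n-2)\mathcal{H}(p-2)^2$ non-equivalent globally simple integer arrays $H(n;k)$ have simple and compatible orderings.
\item[{\rm (ii)}] Suppose that {\rm (a)} $n$ is prime; or {\rm (b)} $n=4p+5$; or {\rm (c)} $n>(2p+2)^2$, with $p\equiv 1\md{3}$ if $3$ divides $n$. Then such arrays exist, and there are at least $(n-2)[(p-2)!/e]^2/(nk)$ non-isomorphic embeddings of $K_{2nk+1}$ with the properties in Theorem~$\ref{Arch}$.
\end{itemize}
\end{theorem}

Costa and Pasotti \cite{CP} later used the same arrays to obtain lower bounds exponential in the number of vertices, for infinitely many parameters. The proof of Theorem~\ref{old} in \cite{CDY} starts from the analysis of partial sums in \cite{BCDY}. It then compares the partial sums of modified arrays type by type, separately for the rows, the non-zero columns and column $0$. A sieve over the prime factors of $n$ supplies $\alpha$. Our aim is a proof without these case distinctions. It gives the following two stronger statements, proved in Sections~\ref{arrays} and~\ref{count} respectively.

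\begin{theorem}\label{main1}
Let $n\equiv 1\md{4}$, $p>0$ and $n>k=4p+3$. There are at least $(n!)^p$ non-equivalent globally simple integer Heffter arrays $H(n;k)$ that have simple and compatible orderings.
\end{theorem}

\begin{theorem}\label{main2}
Let $n\equiv 1\md{4}$, $p>0$, $n>k=4p+3$ and $v=2nk+1$. There are at least
$$\frac{(n!)^p}{2v(v-1)}$$
non-isomorphic face $2$-colourable orientable embeddings of $K_v$ whose faces are $k$-cycles and on which $\mathbb{Z}_v$ acts sharply vertex-transitively.
\end{theorem}

These theorems contain Theorem~\ref{old}. Indeed $v\leq 2n(n-1)$, and for $p\geq 2$ we have $n\geq 13$, so that
$$(n!)^p\geq\frac{(n!)^p}{2v(v-1)}\geq\frac{[(n-2)!]^2}{8}\geq (n-2)[(p-2)!]^2 .$$

As in \cite{BCDY,CDY}, we interleave an array on three diagonals with an array on $4p$ diagonals. The saving comes from the way the support is distributed. Each of the $4p$ diagonals receives its own interval of $n$ integers, so that the partial sums in every line spiral outwards. The two large diagonals of the $H(n;3)$ are moved to the top of the support, so that the three extra partial sums lie above the spiral. Simplicity then does not depend on where an entry lies within its interval, and this leaves $p$ permutations free. The sieve is replaced by the fact that $n-1$ and all powers of $2$ are coprime to $n$. The ingredients that come from earlier work are credited where they appear, and all of them, including Theorem~\ref{Arch}, are proved here.

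From now on $n=4m+1>k=4p+3\geq 7$ and $v=2nk+1$. We write $[t]=\{0,1,\dots,t-1\}$. Rows and columns are indexed by $[n]$, with arithmetic modulo $n$, and $D_d$ denotes the diagonal $\{(x+d,x)\mid x\in[n]\}$.

\section{Diagonal arrays with compatible orderings}\label{compat}

Compatibility depends only on the positions of the filled cells, so we deal with it first. The following criterion is Lemma 2.2 of \cite{CDY}, which extends results of \cite{CDP,CMPP,DM}. The {\em gaps} of a set of integers $0\leq g_0<\dots<g_{k-1}<n$ are the residues $e_i=g_i-g_{i-1}\md{n}$, with subscripts taken modulo $k$.

\begin{lemma}\label{gaps}
Suppose that the filled cells of an $H(n;k)$ are those of $D_{g_0},\dots,D_{g_{k-1}}$, and that every gap is coprime to $n$. Then the natural orderings, with that of row $0$ reversed, are compatible.
\end{lemma}

\begin{proof}
Let $\langle r,i\rangle$ be the entry of $D_{g_i}$ in row $r$. Cyclically, the next entry to its right is $\langle r,i-1\rangle$, and the next entry below it is $\langle r+e_{i+1},i+1\rangle$. Hence $\omega_r$ followed by $\omega_c$ acts by
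$$\langle r,i\rangle\mapsto\langle r+e_i,i\rangle\quad(r\neq 0),\qquad\qquad
\langle 0,i\rangle\mapsto\langle e_{i+2},i+2\rangle .$$
Since $e_{i+2}$ is coprime to $n$, the $n$ steps after $\langle 0,i\rangle$ visit all of $D_{g_{i+2}}$ and end at $\langle 0,i+2\rangle$. Since $k$ is odd, the orbit covers every filled diagonal in this way.
\end{proof}

\subsection{Existence of a suitable set of diagonals}

\begin{lemma}\label{diags}
There are integers $d_0<d_1<\dots<d_{4p-1}<n$, beginning $3,5,6,8$, such that:
\begin{itemize}
\item[{\rm (i)}] $d_{4i+1}-d_{4i}=d_{4i+3}-d_{4i+2}$ for each $i\in[p]$; and
\item[{\rm (ii)}] every gap of $\{0,2,4\}\cup\{d_0,\dots,d_{4p-1}\}$ is coprime to $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $t$ with $4p<2^t\leq 8p$ and put $q=\min\{n-1,2^t\}$. Then $q$ is a multiple of $4$, it is coprime to $n$, and $4p+4\leq q\leq 8p$. Continue the sequence $3,5,6,8$ with $8p-q$ steps of size $1$, and then $q-4p-4$ steps of size $2$. This gives $4p$ terms, of which the last is $q$. Both numbers of steps are multiples of $4$, so (i) holds. Each gap in (ii) is $1$, $2$ or $n-q$.
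\end{proof}

We fix these integers $d_j$, and write $h_i$ for the common value in (i).

\section{Many globally simple integer Heffter arrays, $H(n;4p+3)$}\label{arrays}

To prove Theorem~\ref{main1} we fill $D_0$, $D_2$ and $D_4$, then fill the diagonals $D_{d_j}$, and finally merge the two arrays.

\subsection{A support shifted array on three diagonals}

The first array is a version of the $H(n;3)$ that was derived in \cite{ADDY} from Youngs' current graph on a M\"obius ladder \cite{Y}. We add a constant to the absolute values on its outer diagonals.

\begin{lemma}\label{ladder}
There is an array $L$ with filled cells $D_0\cup D_2\cup D_4$ and support
$$\{1,\dots,n\}\cup\{(k-2)n+1,\dots,kn\}$$
such that the entries of each line on $D_0$, $D_2$, $D_4$ have the form $P$, $Q-P$, $-Q$, where $(k-2)n<P,Q\leq kn$ and $1\leq|Q-P|\leq n$.
\end{lemma}

\begin{proof}
Let $(z_0,\dots,z_{n-1})$ be the following arrangement of $[n]$:
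$$(\underbrace{3m,\ m+1,\ 3m-1,\ m+2,\ \dots,\ 2m+1,\ 2m}_{2m\ \text{terms}},\ \underbrace{0,\ 4m,\ 1,\ 4m-1,\ \dots,\ 3m+1,\ m}_{2m+1\ \text{terms}}).$$
Extend it to all integer subscripts by $z_{j+n}=2n-1-z_j$. The resulting sequence has period $2n$, and each period is an arrangement of $[2n]$. Put $\delta_j=z_{j+1}-z_j$, so that $\delta_{j+n}=-\delta_j$. As $z_n=5m+1$, the numbers $|\delta_0|,\dots,|\delta_{n-1}|$ are
$$2m-1,\ 2m-2,\ \dots,\ 1;\qquad 2m;\qquad 4m,\ 4m-1,\ \dots,\ 2m+1;\qquad 4m+1,$$
that is, $1,\dots,n$ in some order. Let $M=(k-2)n+1$, and for each $x$ modulo $n$ place
\begin{eqnarray*}
M+z_{2x}&\mbox{in cell}&(4x,4x)\in D_0,\\
\delta_{2x}&\mbox{in cell}&(4x+2,4x)\in D_2,\\
-M-z_{2x+1}&\mbox{in cell}&(4x+4,4x)\in D_4.
\end{eqnarray*}
Since $n$ is odd, both $2x$ and $4x$ run through all residues modulo $n$. So the three diagonals are filled, $D_2$ has support $\{1,\dots,n\}$, and $D_0\cup D_4$ has support $\{M,\dots,kn\}$.

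It remains to see that each line has sum $0$. This is clear for the columns. As $4x\equiv 4(x+2m)+2\equiv 4(x-1)+4\md{n}$, the entries of row $4x$ are
$$M+z_{2x},\qquad \delta_{2x-1+n}=z_{2x-1}-z_{2x},\qquad -M-z_{2x-1},$$
and these too have sum $0$.
\end{proof}

\subsection{Support shifted arrays on $4p$ diagonals}

Take the list $1,\dots,4p$ and move $2p$ to the front:
$$(\ell_0,\ell_1,\dots,\ell_{4p-1})=(2p,\ 1,\dots,2p-1,\ 2p+1,\dots,4p).$$
Then $\ell_1-\ell_0=1-2p$, while $\ell_{2t+1}-\ell_{2t}=1$ for $1\leq t\leq 2p-1$. Therefore
\begin{equation}\label{alt}
-\ell_0+\ell_1-\ell_2+\dots+\ell_{4p-1}=0.
\end{equation}
This is the pattern of edge lengths in Rosa's graceful labelling of a $4p$-cycle \cite{Ro}. Alternating signs and monotone absolute values are a standard way to keep partial sums distinct; see \cite{BD} for cyclic cycle systems and \cite{MT} for generalized Heffter arrays.

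Let $I_j=\{\ell_jn+1,\dots,\ell_jn+n\}$, and let $c_j=\ell_jn+2m+1$ be the midpoint of this interval. Choose any $p$-tuple $f=(f_0,\dots,f_{p-1})$ of bijections from $[n]$ to $\{-2m,\dots,2m\}$. Define the array $A_f$ by placing, for each $i\in[p]$ and $x\in[n]$,
\begin{eqnarray*}
-c_{4i}+f_i(x)&\mbox{in cell}&(x+d_{4i+1},\,x+h_i)\in D_{d_{4i}},\\
c_{4i+1}-f_i(x)&\mbox{in cell}&(x+d_{4i+1},\,x)\in D_{d_{4i+1}},\\
-c_{4i+2}-f_i(x)&\mbox{in cell}&(x+d_{4i+3},\,x+h_i)\in D_{d_{4i+2}},\\
c_{4i+3}+f_i(x)&\mbox{in cell}&(x+d_{4i+3},\,x)\in D_{d_{4i+3}}.
\end{eqnarray*}
Groups of four diagonals that cancel in a similar way, filled with arithmetic progressions, are used in \cite{DW,PKY}.

\begin{lemma}\label{four}
In $A_f$, the diagonal $D_{d_j}$ has support $I_j$ and its entries have sign $(-1)^{j+1}$. Every line of $A_f$ has sum $0$.
\end{lemma}

\begin{proof}
Each of $c_j+f_i(x)$ and $c_j-f_i(x)$ runs through $I_j$ as $x$ varies, which gives the first claim. For fixed $i$ and $x$, the four cells above are the corners of a rectangle, and the terms $\pm f_i(x)$ cancel along each of its sides. So every line has sum $-c_0+c_1-c_2+\dots+c_{4p-1}$, which is $0$ by \eqref{alt}.
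\end{proof}

\subsection{Simplicity and non-equivalence of the merged arrays}

The arrays $L$ and $A_f$ occupy disjoint sets of diagonals; let $B_f$ be their union. The intervals $I_j$ partition $\{n+1,\dots,(k-2)n\}$, so Lemmas~\ref{ladder} and~\ref{four} show that $B_f$ is an integer Heffter array $H(n;k)$.

\begin{example}
For $n=9$, $p=1$ and $f_0(x)=x-4$ we obtain the following $H(9;7)$, in which the entries of $L$ are bold.
$$\begin{array}{|r|r|r|r|r|r|r|r|r|}\hline
\mathbf{52}&38&&-29&14&\mathbf{-61}&-23&\mathbf{9}&\\ \hline
&\mathbf{55}&39&&-30&13&\mathbf{-63}&-22&\mathbf{8}\\ \hline
\mathbf{-3}&&\mathbf{60}&40&&-31&12&\mathbf{-57}&-21\\ \hline
-20&\mathbf{7}&&\mathbf{47}&41&&-32&11&\mathbf{-54}\\ \hline
\mathbf{-49}&-19&\mathbf{-2}&&\mathbf{51}&42&&-33&10\\ \hline
18&\mathbf{-62}&-27&\mathbf{6}&&\mathbf{56}&43&&-34\\ \hline
-35&17&\mathbf{-58}&-26&\mathbf{-1}&&\mathbf{59}&44&\\ \hline
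&-36&16&\mathbf{-53}&-25&\mathbf{5}&&\mathbf{48}&45\\ \hline
37&&-28&15&\mathbf{-50}&-24&\mathbf{4}&&\mathbf{46}\\ \hline
\end{array}$$
Read downwards from $D_5$, column $0$ has partial sums $18,-17,20,72,69,49,0$.
\end{example}

\begin{lemma}\label{simple}
Each array $B_f$ is globally simple.
\end{lemma}

\begin{proof}
Take any line, and let $a_j\in I_j$ be the absolute value of its entry on $D_{d_j}$. Read the line cyclically in order of increasing diagonal index, starting at $D_{d_1}=D_5$. This is the natural cyclic ordering for a column, and its reverse for a row. Since $d_0=3$, the entries appear as
$$a_1,\ -a_2,\ a_3,\ \dots,\ a_{4p-1},\quad P,\quad Q-P,\quad -a_0,\quad -Q,$$
with $P$ and $Q$ as in Lemma~\ref{ladder}. Let $s_j$ be the sum of the first $j$ of them. Lemma~\ref{four} gives $s_{4p-1}=a_0$, so the last four partial sums are $a_0+P$, $a_0+Q$, $Q$ and $0$.

Now $a_1<a_2<\dots<a_{4p-1}$, because $\ell_1<\ell_2<\dots<\ell_{4p-1}$. Also $0<|Q-P|\leq n<a_0<Q$. Hence
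\begin{gather*}
s_{4p-2}<\dots<s_4<s_2<0<s_1<s_3<\dots<s_{4p-1}=a_0,\\
a_0<Q<a_0+\min\{P,Q\}<a_0+\max\{P,Q\}.
\end{gather*}
Thus the $k$ partial sums are distinct integers. The least is $s_{4p-2}=a_0-a_{4p-1}$, and the greatest exceeds it by $a_{4p-1}+\max\{P,Q\}\leq 2nk$. So they are distinct modulo $2nk+1$.
\end{proof}

One invariant will distinguish both the arrays and their embeddings. Let $\mathcal{S}_f$ be the unordered family of the supports of the $2n$ lines of $B_f$.

\begin{lemma}\label{recover}
The family $\mathcal{S}_f$ determines $f$.
\end{lemma}

\begin{proof}
No absolute value is repeated in $B_f$, and two lines share at most one cell. So the support of a given line of $B_f$ is the only member of $\mathcal{S}_f$ that contains the support of the same line of the fixed array $L$. The absolute value in a filled cell is then the only number common to the supports of its row and its column. In particular, we recover every $c_{4i+3}+f_i(x)$.
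\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main1}$]
There are $(n!)^p$ choices of $f$. By Lemma~\ref{simple}, each $B_f$ is globally simple. Its natural orderings, with that of row $0$ reversed, are therefore simple, and they are compatible by Lemmas~\ref{gaps} and~\ref{diags}. Equivalent arrays have the same family of line supports, so by Lemma~\ref{recover} no two of the arrays $B_f$ are equivalent.
\end{proof}

\section{Counting non-isomorphic orientable biembeddings of $(4p+3)$-cycle systems}\label{count}

We need to know the faces of Archdeacon's embedding, so we recall his construction \cite{A}.

\begin{proof}[Proof of Theorem~$\ref{Arch}$]
For each row, with ordering $(x_1,\dots,x_k)$, take as black faces the $v$ closed walks in $\mathbb{Z}_v$ with successive steps $x_1,\dots,x_k$. For each column, with ordering $(y_1,\dots,y_k)$, take as white faces the $v$ closed walks with steps $-y_1,\dots,-y_k$. These walks are $k$-cycles by simplicity, and they are permuted by translations. Every non-zero element of $\mathbb{Z}_v$ is uniquely an entry or the negative of an entry. Hence each edge of $K_v$ lies on exactly one face of each colour, and these two faces traverse it in opposite directions.

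Attaching a disc along each face therefore gives an orientable surface, provided that the discs at each vertex $u$ form a single ring. For entries $x$ and $y$, the black face that arrives at $u$ from $u-x$ leaves for $u+\omega_r(x)$, and the white face that arrives from $u+y$ leaves for $u-\omega_c(y)$. Going round $u$ we thus meet the neighbours
$$u-x,\quad u+\omega_r(x),\quad u-\omega_c(\omega_r(x)),\quad\dots,$$
and by compatibility this is one cycle through all $v-1$ of them.
\end{proof}

The second half of the next proof, in which a translation is conjugated by an isomorphism, follows an idea of Costa and Pasotti \cite[Section 3]{CP}.

\begin{proof}[Proof of Theorem~$\ref{main2}$]
Let $\mathcal{G}_f$ be the embedding obtained from $B_f$, regarded as an uncoloured set of faces on the vertex set $\mathbb{Z}_v$. For $1\leq x\leq nk$, say that the edge $\{u,u+x\}$ has length $x$. The sets of edge lengths of the faces of $\mathcal{G}_f$ are exactly the members of $\mathcal{S}_f$. By Lemma~\ref{recover}, the $(n!)^p$ embeddings $\mathcal{G}_f$ are distinct. It suffices to show that at most $2v(v-1)$ of them are isomorphic to any given one, $\mathcal{G}$.

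Suppose that an automorphism of $\mathcal{G}$ fixes three consecutive vertices $x,u,y$ of a face. It acts on the cycle of neighbours round $u$ and fixes the adjacent terms $x$ and $y$, so it is the identity. There are $2v(v-1)$ such ordered triples, and hence $\mathcal{G}$ has at most $2v(v-1)$ automorphisms.

Now let $\varphi$ be an isomorphism from $\mathcal{G}_f$ to $\mathcal{G}$. After composing with a translation we may assume that $\varphi(0)=0$. The map $\sigma(y)=\varphi(\varphi^{-1}(y)+1)$ is an automorphism of $\mathcal{G}$, and $\varphi(x)=\sigma^x(0)$ for all $x\in[v]$. So $\sigma$ determines $\varphi$, and with it $\mathcal{G}_f=\varphi^{-1}(\mathcal{G})$. There are therefore at most $2v(v-1)$ possibilities for $\mathcal{G}_f$.
\end{proof}

\end{document}
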